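\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\setC}{\mathbb{C}}
\newcommand{\setQ}{\mathbb{Q}}
\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\wG}{\widehat{\Gamma}}

\begin{document}

\title[The Poincar\'e series of splice-quotient singularities]
{The Poincar\'e series of splice-quotient singularities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

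\begin{abstract}
We give a short proof of N\'emethi's theorem that the equivariant
multi-variable Poincar\'e series of a splice-quotient singularity is the
zeta function of its resolution graph. We make the splice diagram equations
homogeneous by adding one variable for each exceptional curve. A single
elementary lemma on monomials then shows that, modulo any one of these
variables, (1) the equations form a regular sequence, and (2) they present
the corresponding graded pieces of the divisorial filtration. The formula
for the Hilbert series, and Braun's theorem that the filtration is generated
by monomials, are obtained at the same time.
\end{abstract}

\maketitle

\section{Introduction}

To a resolution graph $\Gamma$ satisfying certain arithmetic conditions,
Neumann and Wahl \cite{NW} associate explicit equations of a complete
intersection $(Y,o)$, together with a diagonal action of a finite abelian
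group. The quotient $(X,o)$ is a normal surface singularity with graph
$\Gamma$, called a splice-quotient. Its exceptional curves define a
multi-filtration of $\cO_{Y,o}$. N\'emethi \cite[(4.1.1)]{N} proved that the
Poincar\'e series of this filtration is
\[
\cP(\bt)=\prod_{v}\big(1-\bt^{E_v^*}\big)^{\delta_v-2},
\]
and hence that its Hilbert series depends only on $\Gamma$. For rational
singularities the formula is due to Campillo, Delgado and Gusein-Zade
\cite{CDG,CDGEq}; the minimally elliptic case was treated in \cite{NP}.

The proof in \cite{N}, the only one known to us, removes the vertices of
$\Gamma$ one at a time and compares line bundles on the resulting smaller
singularities. One first checks that the end curve condition and the natural
line bundles survive the restriction. The main step is a lemma of Braun
(\cite{B}, \cite[(4.3.1)]{N}), consisting of a generation statement and an
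extension statement for sections. These are proved by a simultaneous
induction, inside which runs a second induction along a computation sequence.
A third induction gives $\cP$, and a separate inversion formula gives the
Hilbert series.

In this note we keep the singularity fixed and use its equations. After
homogenization they become binomial as soon as the variables of two
intersecting curves are set to zero, and then any two monomials of the same
degree in the remaining variables are proportional. This is Lemma
(\ref{lem:key}), whose proof is the only induction on the graph that we need.
The lemma is applied twice. It bounds a Krull dimension, so the equations form
a regular sequence and define a ring whose Hilbert series is a product. It also
shows that non-zero homogeneous elements of this ring give non-zero sections
on an exceptional curve, which identifies the ring with the graded pieces of
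the filtration. No smaller singularities, extension of sections, or
computation sequences are needed.

Several ingredients have predecessors. For the filtration of a single vertex,
the leading forms of the equations were studied by Neumann and Wahl
\cite[(2.6), \S 3]{NW} and by Okuma \cite[\S 3]{Opg}, \cite[\S 4]{Omult}.
The last article also records the monomial description of sections, but does
not compute $\cP$. That the product formula reflects the complete intersection
property is pointed out in \cite[(4.5)(a)]{N}; see (\ref{ss:rem}). The extra
variables are those used for the Cox rings of resolutions of quotient
singularities in \cite{FGL,DB}. The proof of (\ref{lem:key}) is a multi-graded
form of Delorme's gluing of semigroups \cite{D}, which was applied to splice
diagrams in \cite[\S 3]{NWZ}; see also \cite{NWE,AMO}.

\section{Notations and preliminaries}

\subsection{The resolution and its lattices}

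Consider a good resolution $\pi:\wX\to X$ of a normal surface singularity with
rational homology sphere link. Its dual graph $\Gamma$ is a tree. We write
$\cV$ for the set of vertices, $\delta_v$ for the valency of $v$, and
$E=\sum_{v\in\cV}E_v$ for the exceptional curve. Let
$L=\bigoplus_v\setZ E_v$, and let $L'\subset L\otimes\setQ$ be the lattice
whose basis $\{E_v^*\}_v$ is defined by $(E_v^*,E_v)=-1$ and $(E_v^*,E_u)=0$
for $u\neq v$. Put $H=L'/L$. The $E_v$-coefficient of $l'\in L'$ is denoted by
$l'_v$ and its class in $H$ by $[l']$. Cycles are ordered coefficientwise, and
$\bt^{l'}=\prod_vt_v^{l'_v}$.

We will use the following standard property of connected negative definite
graphs. For a rational cycle $l\neq0$ on such a graph,
\begin{equation}\label{eq:pos}
(l,E_v)\leq0\ \text{ for all $v$}\quad\Longrightarrow\quad
l_v>0\ \text{ for all $v$}.
\end{equation}
In particular, the coefficients of each $E_v^*$ are positive. The \emph{zeta
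function} of $\Gamma$ is
\begin{equation}\label{eq:Z}
Z(\bt)=\prod_{v\in\cV}\big(1-\bt^{E_v^*}\big)^{\delta_v-2}
=\sum_{l'\in L'}c_{l'}\bt^{l'},
\end{equation}
expanded as a power series in the $\bt^{E_v^*}$.

\subsection{The Hilbert and Poincar\'e series}\label{ss:series}

The group $H$ acts on the universal abelian cover $(Y,o)$ of $(X,o)$. Let
$\cO_{[l']}\subset\cO_{Y,o}$ be the eigenspace of the character
$e^{2\pi i(l',\cdot)}$. For a non-zero $f\in\cO_{[l']}$, the power $f^{|H|}$ is
a function on $X$, and we set $(f)=\operatorname{div}(f^{|H|}\circ\pi)/|H|$.
The elements of $\cO_{[l']}$ are meromorphic sections of the \emph{natural
line bundle} $\cO(-l')$ on $\wX$, and the divisor of $f$ as such a section is
$(f)-l'$; see \cite[\S 3]{NL} or \cite[\S 2.1]{Opg}.

The \emph{divisorial filtration} consists of the ideals
$\cF(l')\subset\cO_{Y,o}$ of those functions whose divisor on the normalized
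pullback of $\wX$ to $Y$ is at least the pullback of $l'$. We need the spaces
\[
F(l'):=\cF(l')\cap\cO_{[l']}=\{f\in\cO_{[l']}\,:\,f=0\text{ or }(f)\geq l'\}.
\]
Thus $F(l')$ consists of the holomorphic sections of $\cO(-l')$ near $E$, and
$F(l'+E_v)$ of those which vanish on $E_v$. Set
$\hh(l')=\dim\cO_{[l']}/F(l')$. As in \cite{NP,N}, the equivariant Hilbert and
Poincar\'e series are
\begin{equation}\label{eq:HP}
\cH(\bt)=\sum_{l'\in L'}\hh(l')\bt^{l'},\qquad
\cP(\bt)=-\cH(\bt)\cdot\prod_{v\in\cV}(1-t_v^{-1}).
\end{equation}

\subsection{Regular sequences}\label{ss:reg}

Let $R$ be a polynomial ring over $\setC$ whose variables are given degrees in
$L'$, and assume that some linear form $L'\to\setQ$ is positive on all these
degrees. If $g_1,\dots,g_k$ are homogeneous without constant term, and the
Krull dimension of $R/(g_1,\dots,g_k)$ is at most $\dim R-k$, then
$g_1,\dots,g_k$ is a regular sequence. This is the Cohen--Macaulay property of
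$R$, cf.\ \cite[(2.1.2)]{BH}. In this case, dividing successively by
$g_1,g_2,\dots$ multiplies the Hilbert series by $1-\bt^{\deg g_j}$ at the
$j$-th step.

\section{The Campillo--Delgado--Gusein-Zade formula}

\subsection{Splice-quotients}\label{ss:def}

We recall the construction of \cite[\S 7]{NW}, in the language of cycles of
\cite[\S 13]{NW} and \cite[\S 2]{Opg}.

Attach a new vertex, called an \emph{arrowhead}, to each vertex of valency one
of $\Gamma$; if $|\cV|=1$, attach two arrowheads to the unique vertex. Denote
the resulting tree by $\wG$ and the set of arrowheads by $\cA$. The
\emph{branches} of a vertex $u$ are the connected components of
$\wG\setminus u$. Let $\cN=\{u\in\cV:\delta_u\geq3\}$ be the set of
\emph{nodes}. A node carries no arrowhead, and every other vertex of $\cV$ has
exactly two branches. Since $\sum_v(\delta_v-2)=-2$, one has
\begin{equation}\label{eq:count}
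\sum_{u\in\cN}(\delta_u-2)=|\cA|-2.
\end{equation}

If $i\in\cA$ is attached to $v$, we put $E_i^*=E_v^*$. Take variables
$\{z_i\}_{i\in\cA}$, and let $H$ act on $z_i$ by the character
$e^{2\pi\sqrt{-1}(E_i^*,\cdot)}$. To a monomial $z^\alpha$ we associate the
cycle $D(\alpha)=\sum_i\alpha_iE_i^*$. \emph{Splice diagram equations} for
$\Gamma$ have the form
\begin{equation}\label{eq:splice}
\sum_{C}a_{u,j,C}\,z^{\alpha(u,C)}+\rho_{u,j}=0
\qquad(u\in\cN,\ 1\leq j\leq\delta_u-2),
\end{equation}
where $C$ runs over the branches of $u$, and:
\begin{enumerate}
\item[(a)] $z^{\alpha(u,C)}$ involves only arrowheads of $C$, and
$D(\alpha(u,C))-E_u^*$ is an effective integral cycle supported on $C$;
\item[(b)] for each $u$, all maximal minors of the matrix $(a_{u,j,C})_{j,C}$
are non-zero;
\item[(c)] $\rho_{u,j}\in\setC\{z\}$, and for each monomial $z^\alpha$ of
$\rho_{u,j}$ the cycle $D(\alpha)-E_u^*$ is integral and has positive
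$E_u$-coefficient.
\end{enumerate}

By \cite[(7.2)]{NW}, the germ $(Y,o)$ defined by (\ref{eq:splice}) is the
universal abelian cover of $(X,o)=(Y,o)/H$, and $(X,o)$ has a good resolution
$\pi$ with graph $\Gamma$ on which
\begin{equation}\label{eq:end}
(z_i)=E_i^*+E_i\qquad(i\in\cA).
\end{equation}
Here $E_i$ is a non-compact curve (an \emph{end curve}), and the curves
$\{E_x\}_{x\in\cV\cup\cA}$ form a normal crossing divisor with dual graph
$\wG$. This is what is meant by a \emph{splice-quotient associated with}
$\Gamma$ and its resolution. (In \cite{NW} the graph is quasi-minimal. We use
only the properties just listed, and make no minimality assumption.)

Let $G(l')\subset\cO_{[l']}$ be the space of functions represented by a
convergent series all of whose monomials $z^\alpha$ satisfy
$D(\alpha)-l'\in L_{\geq0}$. By (\ref{eq:end}), the ideal $\cF(l')$ contains
every $z^\alpha$ with $D(\alpha)\geq l'$, and in particular a power of the
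maximal ideal. Hence $G(l')\subset F(l')$.

\begin{theorem}\label{th:main}
Let $(X,o)$ be a splice-quotient associated with $\Gamma$, and let $\pi$ be its
resolution with graph $\Gamma$. Then:
\begin{enumerate}
\item $\cP(\bt)=\prod_{v\in\cV}\big(1-\bt^{E_v^*}\big)^{\delta_v-2}$;
\item $\hh(l')=\sum_{l\in L,\ l\not\geq0}c_{l'+l}$ for every $l'\in L'$;
\item $F(l')=G(l')$ for every $l'\in L'$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are N\'emethi's theorem \cite[(4.1.1)]{N}. Part (3) is due to
Braun \cite{B}; see also \cite[(4.5)]{N}. None of the three is assumed below.

\subsection{Preparations. The homogeneous equations}\label{ss:hom}

Adjoin a new variable $s_v$ for each $v\in\cV$, and write also $s_i=z_i$ for
$i\in\cA$. We grade the polynomial ring $S=\setC[s_x:x\in\cV\cup\cA]$ by $L'$,
setting
\begin{equation}\label{eq:deg}
\deg s_x=\sum_{u\in\cV}(E_x,E_u)E_u^*.
\end{equation}
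In other words, $\deg s_v=-E_v$ for $v\in\cV$, and $\deg z_i=E_i^*$. Let
$\phi:S\to\cO_{Y,o}$ be the substitution $s_v=1$ for all $v\in\cV$.

The monomials of degree $l'$ are the products
$z^\alpha\prod_{v\in\cV}s_v^{l_v}$ with $l=D(\alpha)-l'\in L_{\geq0}$. Hence
$\phi(S_{l'})\subset G(l')$. By (\ref{eq:end}), if $m=\prod_xs_x^{n_x}$ has
degree $l'$, then
\begin{equation}\label{eq:div}
\text{the section $\phi(m)$ of $\cO(-l')$ has divisor $\textstyle\sum_xn_xE_x$.}
\end{equation}
For fixed $l'$ and $v\in\cV$, only finitely many monomials of $S_{l'}$ are not
divisible by $s_v$, since these satisfy $D(\alpha)_v=l'_v$.

Let $M_{u,C}\in S$ be the monomial of degree $E_u^*$ whose $z$-part is
$z^{\alpha(u,C)}$. By condition (a) it exists, and it involves only variables
of $C$. Let $I\subset S$ be the ideal generated by the $|\cA|-2$ homogeneous
polynomials
\[
f_{u,j}=\sum_Ca_{u,j,C}\,M_{u,C}\qquad(u\in\cN,\ 1\leq j\leq\delta_u-2).
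\]

\begin{example}
Take the graph of \cite[\S 2.2]{Opg}: two adjacent nodes $5$ and $6$, with ends
$1,2$ attached to $5$ and ends $3,4$ attached to $6$, where $E_4^2=-3$ and all
other self-intersections are $-2$. Write $z_k$ for the variable of the
arrowhead at $k$. The equations $z_1^2+z_2^2+z_3z_4^2=z_3^2+z_4^3+z_1z_2=0$
give
\[
I=\big(s_1z_1^2+s_2z_2^2+s_3s_4s_6z_3z_4^2,\ \
s_3z_3^2+s_4z_4^3+s_1s_2s_5z_1z_2\big).
\]
\end{example}

The next observation is a form of \cite[(3.2)]{NW}.

\begin{lemma}\label{lem:supp}
Let $u$ be a node.
\begin{enumerate}
\item $M_{u,C}$ is divisible by $s_v$ for every $v\in C\cap\cV$.
\item Every monomial $z^\alpha$ of $\rho_{u,j}$ satisfies
$D(\alpha)\geq E_u^*+E$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) take $\alpha=\alpha(u,C)$; in case (2) let $C$ be any branch of
$u$. Put $l=D(\alpha)-E_u^*\in L$, so that $l_u\geq0$, and let $l_C$ be the
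part of $l$ supported on $C$. For $v\in C\cap\cV$,
\[
(l_C,E_v)=(D(\alpha),E_v)-l_u\,(E_u,E_v)\leq0.
\]
The inequality is strict for some $v$: in case (1) because $\alpha\neq0$ is
supported on $C$, and in case (2) because $l_u>0$. By (\ref{eq:pos}), applied
to the subgraph $C\cap\cV$, we get $l_v>0$ for all $v\in C\cap\cV$.
\end{proof}

\subsection{}
For $v\in\cV$ and a neighbour $w$ of $v$ in $\wG$, consider the graded rings
\[
B_v=S/(I,s_v),\qquad B_{vw}=S/(I,s_v,s_w).
\]
The theorem rests on the following lemma, which is proved in
\S\,\ref{s:key}.

\begin{lemma}\label{lem:key}
Every homogeneous component of $B_{vw}$ has dimension at most one.
\end{lemma}

\subsection{Proof of (\ref{th:main})}\label{ss:proof}

Let $v\in\cV$ be arbitrary, and choose a neighbour $w$ of $v$ in $\wG$.

\medskip
\noindent\emph{Step 1. The Hilbert series of $B_v$.}
The products of at most $n$ variables have $O(n^{|\cV|})$ different degrees in
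$L'$. By (\ref{lem:key}), they span a subspace of $B_{vw}$ of dimension
$O(n^{|\cV|})$. Hence the Krull dimension of $B_{vw}$ is at most $|\cV|$.

The polynomial ring $R=S/(s_v)$ has $|\cV|+|\cA|-1$ variables, and for $N\gg0$
the form $l'\mapsto Nl'_v-\sum_{u\neq v}l'_u$ is positive on their degrees. By
(\ref{eq:count}), $B_{vw}$ is the quotient of $R$ by $|\cA|-1$ elements, namely
the $f_{u,j}$ followed by $s_w$. By (\ref{ss:reg}) they form a regular
sequence. Since $B_v$ is the quotient of $R$ by the $f_{u,j}$, we obtain
\begin{equation}\label{eq:hilb}
\begin{split}
\sum_{l'}\dim(B_v)_{l'}\,\bt^{l'}
&=\frac{\prod_{u\in\cN}(1-\bt^{E_u^*})^{\delta_u-2}}
{\prod_{i\in\cA}(1-\bt^{E_i^*})\prod_{u\in\cV\setminus v}(1-t_u^{-1})}\\
&=Z(\bt)\cdot\prod_{u\in\cV\setminus v}\ \sum_{k\geq0}t_u^{-k}.
\end{split}
\end{equation}

\medskip
\noindent\emph{Step 2. Restriction to $E_v$.}
For $l'\in L'$ consider the maps
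\begin{equation}\label{eq:maps}
(B_v)_{l'}\ \xrightarrow{\ \bar\phi\ }\ \frac{G(l')}{G(l'+E_v)}
\ \xrightarrow{\ \iota\ }\ \frac{F(l')}{F(l'+E_v)}
\end{equation}
induced by $\phi$ and by the inclusion. The first one is well defined. Indeed,
$\phi(s_vS_{l'+E_v})\subset G(l'+E_v)$, and for a monomial $m$ of degree
$l'-E_u^*$ we have
\[
\phi(mf_{u,j})=-\phi(m)\rho_{u,j}\in G(l'+E)\subset G(l'+E_v)
\]
by (\ref{eq:splice}) and (\ref{lem:supp})(2). It is also onto: after removing
the finitely many terms with $D(\alpha)_v=l'_v$ from a series defining an
element of $G(l')$, we are left with an element of $G(l'+E_v)$.

We claim that $\iota\circ\bar\phi$ is injective. Let $0\neq b\in(B_v)_{l'}$.
Since $B_v$ is positively graded by the form of Step 1, there is a largest $k$
with $b\in s_w^kB_v$. Write $b=s_w^kb'$ with $b'$ homogeneous. The image of
$b'$ in $B_{vw}$ is not zero. By (\ref{lem:key}) it equals $\gamma m$, where
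$\gamma\in\setC^*$ and $m$ is a monomial containing neither $s_v$ nor $s_w$.
Thus $b$ has a representative of the form
\[
g=\gamma\,s_w^km+s_w^{k+1}g'\in S_{l'}.
\]
Restrict the section $\phi(g)$ of $\cO(-l')$ to $E_v$. By (\ref{eq:div}), at
the point $E_v\cap E_w$ the first term vanishes to order exactly $k$, while
the second vanishes to order at least $k+1$ (or identically). Therefore
$\phi(g)$ is not identically zero on $E_v$, that is,
$\phi(g)\notin F(l'+E_v)$. This proves the claim.

It follows that $\bar\phi$ is bijective and $\iota$ is injective.

\medskip
\noindent\emph{Step 3. The two filtrations agree.}
The injectivity of $\iota$ says that
\[
G(l')\cap F(l'+E_v)=G(l'+E_v).
\]
Hence $G(l')=F(l')$ implies $G(l'+E_v)=F(l'+E_v)$, for every $v\in\cV$. If
$l'\leq0$, then $G(l')=F(l')=\cO_{[l']}$, because averaging over $H$ represents
any element of $\cO_{[l']}$ by a series whose monomials satisfy
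$[D(\alpha)]=[l']$. Every element of $L'$ is obtained from some $l'\leq0$ by
adding curves $E_v$ one at a time. This proves (3). In particular, both maps in
(\ref{eq:maps}) are bijective, and
\begin{equation}\label{eq:jump}
\dim(B_v)_{l'}=\hh(l'+E_v)-\hh(l').
\end{equation}

\medskip
\noindent\emph{Step 4. The formulas.}
By (\ref{eq:jump}), the left hand side of (\ref{eq:hilb}) is
$-\cH(\bt)(1-t_v^{-1})$. Multiplying (\ref{eq:hilb}) by
$\prod_{u\neq v}(1-t_u^{-1})$ gives $\cP=Z$, which is (1).

Comparing coefficients in (\ref{eq:hilb}) gives, for all $v$ and $l'$,
\[
\hh(l'+E_v)-\hh(l')=\sum_{l\in L_{\geq0},\ l_v=0}c_{l'+l}.
\]
The right hand side of (2) is a finite sum, since the coefficients of the
$E_u^*$ are positive, and it has these same increments. Both sides of (2)
vanish for $l'\leq0$. Hence they are equal. \qed

\subsection{Remarks}\label{ss:rem}

(a) In \cite[(4.5)(a)]{N} the product formula for the \emph{monomial}
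filtration is stated as a consequence of the fact that $(Y,o)$ is a complete
intersection. It is then combined with (\ref{th:main})(1), already proved
there, to obtain (\ref{th:main})(3). The argument above runs in the opposite
direction. It requires the regularity of the homogenized equations and an
independent proof of (3), and (\ref{lem:key}) supplies both.

(b) The arguments of \cite{N} and \cite{B} start from the existence of end
curve functions rather than from the equations. By the End Curve Theorem
\cite{NWE} (see also \cite{B,OE}), the two hypotheses describe the same
singularities. That theorem is neither used nor reproved here: the equations
(\ref{eq:splice}) are part of the definition of a splice-quotient.

\section{The proof of (\ref{lem:key})}\label{s:key}

\subsection{}
For monomials of $S$ write $m\sim m'$ if $m=\gamma m'$ in $B_{vw}$ for some
$\gamma\in\setC^*$. This equivalence relation is compatible with
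multiplication. We have to show that $m\sim m'$ whenever $m$ and $m'$ have the
same degree and contain neither $s_v$ nor $s_w$. Degrees will be written in the
basis $\{E_u^*\}_{u\in\cV}$. By (\ref{eq:deg}), $E_u^*$ occurs in $\deg s_x$
only if $x=u$ or $x$ is adjacent to $u$, and in the second case its coefficient
is $1$.

Each vertex $u$ of $\wG$ has exactly one branch which meets $\{v,w\}$. Call the
other branches \emph{outer}, and let $T_u$ be the set of their vertices. Thus
$T_u=\emptyset$ for an arrowhead, and the vertex set of $\wG$ is the disjoint
union of $T_v$, $T_w$ and $\{v,w\}$.

Let $u$ be a node with outer branches $C_1,\dots,C_r$, where $r=\delta_u-1$.
The monomial of the remaining branch is zero in $B_{vw}$ by
(\ref{lem:supp})(1). (If $u=v$, then $w\in\cV$, since a node carries no
arrowhead.) Hence the $f_{u,j}$ give $r-1$ linear relations among
$M_{u,C_1},\dots,M_{u,C_r}$, all of whose maximal minors are non-zero. By
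Cramer's rule,
\begin{equation}\label{eq:M}
M_{u,C_1}\sim\dots\sim M_{u,C_r}.
\end{equation}

\subsection{}
We prove the following statement for all vertices $u$ of $\wG$, by induction on
$|T_u|$:
\begin{equation}\label{eq:claim}
\text{monomials of equal degree in the variables of $T_u$ are equivalent.}
\end{equation}
For an arrowhead there is nothing to prove. Let $u\in\cV$ have outer branches
$C_1,\dots,C_r$.

First consider monomials in the variables of a single branch $C_k$. We have
$C_k=\{x\}\cup T_x$, where $x$ is the neighbour of $u$ in $C_k$. The exponent
of $s_x$ in such a monomial is the $E_u^*$-coefficient of its degree. So two
such monomials of equal degree contain the same power of $s_x$, and the
remaining factors are equivalent by (\ref{eq:claim}) for $x$. Hence the two
monomials are equivalent. If $r=1$, we are done.

If $r\geq2$, then $u$ is a node. Let $m=\prod_km_k$ and $m'=\prod_km'_k$ have
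equal degree, where $m_k$ and $m'_k$ are monomials in the variables of $C_k$.
For $y\in C_k\cap\cV$, only the $k$-th factors contribute to the coefficient of
$E_y^*$. Therefore
\[
\deg m_k-\deg m'_k=n_kE_u^*,\qquad n_k\in\setZ,\qquad\sum_kn_k=0.
\]
Set $n_k^\pm=\max\{\pm n_k,0\}$. Let $\mu_k=m'_k$ if $n_k\geq0$, and
$\mu_k=m_k$ otherwise. Since $M_{u,C_k}$ is a monomial of degree $E_u^*$ in the
variables of $C_k$, the previous paragraph gives
\[
m_k\sim\mu_k\,M_{u,C_k}^{\,n_k^+},\qquad m'_k\sim\mu_k\,M_{u,C_k}^{\,n_k^-}.
\]
Put $n=\sum_kn_k^+=\sum_kn_k^-$. By (\ref{eq:M}),
\[
m\ \sim\ M_{u,C_1}^{\,n}\prod_k\mu_k\ \sim\ m'.
\]
This proves (\ref{eq:claim}).

Finally, a monomial without $s_v$ and $s_w$ is the product of a monomial in the
variables of $T_v$ and one in the variables of $T_w$. The degree of the first
factor involves only the $E_y^*$ with $y\in T_v\cup\{v\}$, and that of the
second only those with $y\in T_w\cup\{w\}$. These sets are disjoint, so the
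degree of the product determines the degrees of both factors. Now apply
(\ref{eq:claim}) to $v$ and to $w$. \qed

\end{document}
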